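\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[One-step RSB in Potts spin glasses]{One-step replica symmetry breaking in Potts spin glasses with correction}
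\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Parisi measure of the Potts spin glass with self-overlap correction on both sides of the glass transition, for every number of colors $D\geq3$. On an interval of temperatures below the critical one, the measure has exactly two atoms. The transition is continuous for $D=3,4$. For every $D\geq5$ it is discontinuous and has no latent heat. The number of points in the support diverges as the temperature tends to zero, so the one-step phase ends at a second transition. These features were predicted by Gross, Kanter, and Sompolinsky in 1985.

The main step is to prove that, for every $D$, the overlap in the $D$-ary Gaussian channel has at most one inflection point as a function of the signal-to-noise ratio. A Laplace transform turns this $D$-dimensional problem into inequalities for a single solution of the viscous Burgers equation, which does not depend on $D$.
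\end{abstract}

\maketitle

\section{Introduction}

The Potts spin glass with self-overlap correction has a unique Parisi measure on the unit interval~\cite{ChenPotts}, and our aim is to describe it. The model and its Parisi formula are recalled in Section~\ref{s.setting}. Section~\ref{s.phases} contains the first main result, Theorem~\ref{t.main}, which locates the glass transition, determines its nature, and shows that there are at least two glassy phases. The proof rests on the second main result, Theorem~\ref{t.shape} in Section~\ref{s.shape}, which concerns an explicit function of one real variable. We then discuss the scope of these results and their relation to earlier work.

\subsection{Setting}\label{s.setting}
Let $D\geq2$ be an integer. A configuration of $N$ spins is a $D\times N$ matrix $\sigma$ whose columns $\sigma_{\bullet i}$ belong to the standard basis $\{e_1,\dots,e_D\}$ of $\R^D$. We write $P_N$ for the uniform measure on configurations and $|\cdot|$ for the Euclidean norm of a vector, matrix, or tensor. Given $\beta>0$ and independent standard Gaussian variables $(J_{ij})$, set
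\begin{align*}
H_N(\sigma)=\frac{\beta}{\sqrt N}\sum_{i,j=1}^NJ_{ij}\,\sigma_{\bullet i}\cdot\sigma_{\bullet j}.
\end{align*}
The covariance of $H_N$ is $N\xi(\sigma\sigma'^\intercal/N)$ with $\xi(a)=\beta^2|a|^2$. The free energy with self-overlap correction is
\begin{align*}
F_N=\frac1N\E\log\int\exp\left(H_N(\sigma)-\frac N2\xi\left(\frac{\sigma\sigma^\intercal}{N}\right)\right)\d P_N(\sigma).
\end{align*}
We parametrize the inverse temperature by
\begin{align*}
\lambda=2\beta^2/D^2,\qquad L=\lambda D.
\end{align*}

Let $\cM$ be the set of probability measures on $[0,1]$. We identify each of them with its distribution function $\alpha$, and we equip $\cM$ with the $L^1$ distance, for which it is compact. For $\alpha\in\cM$, let $\Phi_\alpha:[0,1]\times\R^D\to\R$ solve
\begin{align}\label{e.PDE}
\partial_s\Phi_\alpha+\frac L2\left(\Delta\Phi_\alpha+\alpha(s)\Big(|\nabla\Phi_\alpha|^2-\frac1D\Big)\right)=0,\qquad \Phi_\alpha(1,x)=\log\frac1D\sum_{k=1}^De^{x_k}.
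\end{align}
The solution is defined by the Cole--Hopf transformation for step functions and by continuity in general. Set
\begin{align}\label{e.F}
\sF(\alpha)=\Phi_\alpha(0,0)-\frac{L}4-\frac{\lambda(D-1)}2\int_0^1s\,\alpha(s)\,\d s.
\end{align}
By \cite[Theorem~1.2]{ChenPotts}, which relies on \cite{ChenPDE}, we have
\begin{align*}
\lim_{N\to\infty}F_N=\inf_{\alpha\in\cM}\sF(\alpha),
\end{align*}
and $\sF$ is strictly convex. Its minimizer $\alpha_\lambda$ is the \textit{Parisi measure}.

\begin{remark}
Formulas \eqref{e.PDE} and \eqref{e.F} come from inserting $\xi(a)=\beta^2|a|^2$ into those of \cite{ChenPotts} and using $\Phi_\alpha(s,x+r\one)=\Phi_\alpha(s,x)+r$, where $\one=(1,\dots,1)$. The displayed definition of $\cM$ in \cite{ChenPotts} includes the condition $\alpha(0)=0$, whereas we need to allow an atom at the origin. By continuity, this affects neither the infimum nor the convexity. Our proofs use nothing more than these, and they apply to any minimizer.
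\end{remark}

\subsection{Phases of the Parisi measure}\label{s.phases}
Let $W$ be a standard Brownian motion in $\R^D$, and let $\pi(x)=(e^{x_k}/\sum_le^{x_l})_{1\leq k\leq D}$. For $t\geq0$, define
\begin{align}\label{e.g}
g(t)=\frac{D\,\E|\pi(te_1+W_t)|^2-1}{D-1},\qquad G(t)=\int_0^tg(r)\,\d r.
\end{align}
Thus $g(t)$ is the normalized overlap of two samples from the posterior law of a uniform Potts spin observed in Gaussian noise. We set
\begin{align}\label{e.lambda_c}
\lambda_c=\inf_{t>0}\frac{t^2}{2D\,G(t)}.
\end{align}

\begin{theorem}\label{t.main}
Let $D\geq3$.
\begin{enumerate}
\item\label{i.RS} We have $\alpha_\lambda=\delta_0$ if and only if $\lambda\leq\lambda_c$, and in this case $\lim_NF_N=-\lambda/4$. If $D\in\{3,4\}$, then $\lambda_c=1$. If $D\geq5$, then $\lambda_c<1$ and the infimum in~\eqref{e.lambda_c} is attained at a unique $t_c>0$.
\item\label{i.1RSB} There is $\lambda_*>\lambda_c$ such that, for every $\lambda\in(\lambda_c,\lambda_*)$,
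\begin{align*}
\alpha_\lambda=m_\lambda\delta_0+(1-m_\lambda)\delta_{q_\lambda}\qquad\text{for some }m_\lambda,q_\lambda\in(0,1).
\end{align*}
As $\lambda\downarrow\lambda_c$, we have $\lim_NF_N=-\lambda/4+o(\lambda-\lambda_c)$ and
\begin{align*}
(m_\lambda,q_\lambda)\longrightarrow
\begin{cases}
(1/2,\,0)&\text{if }D=3,\\
(1,\,0)&\text{if }D=4,\\
(1,\,q_c)\ \text{ with }q_c=g(t_c)>0&\text{if }D\geq5.
\end{cases}
\end{align*}
\item\label{i.low} For every $k\in\N$, the support of $\alpha_\lambda$ has more than $k$ points for all sufficiently large~$\lambda$.
\end{enumerate}
\end{theorem}

Part~\eqref{i.1RSB} says that the model enters a phase with one-step replica symmetry breaking (1RSB) and that the energy is continuous at the transition, even when the overlap jumps. By Part~\eqref{i.low}, the largest admissible $\lambda_*$ is finite, so there is a second transition at a positive temperature. The assumption $D\geq3$ is necessary in Part~\eqref{i.1RSB}. For $D=2$, the functional is that of the Sherrington--Kirkpatrick (SK) model, whose Parisi measure is supported on an interval at every subcritical temperature~\cite{Lopatto}.

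\subsection{The shape of the channel overlap}\label{s.shape}
For $D\geq5$, the new atom appears at a positive distance from the origin, so an expansion at zero overlap cannot describe it. One has to rule out that several atoms appear at once, and that the new atom is marginally stable. Both are global properties of $g$, and they follow from the next result.

\begin{theorem}\label{t.shape}
Let $D\geq2$. For every $t\geq0$,
\begin{align}\label{e.crossing}
g''(t)=0\quad\Longrightarrow\quad g'''(t)<0.
\end{align}
If $D\leq4$, then $g''<0$ on $(0,\infty)$. If $D\geq5$, then there is $t_0>0$ such that $g''>0$ on $[0,t_0)$ and $g''<0$ on $(t_0,\infty)$.
\end{theorem}

\begin{remark}
The map $s\mapsto g(Ls)$ is the state evolution for the detection of $D$ symmetric communities in a dense network~\cite{LKZ}. Theorem~\ref{t.shape} implies that it has at most two positive fixed points, and at most one if $D\leq4$. The theorem also gives $g(t)<t/D$ for $t>0$ and $D\leq4$. This inequality was obtained, with the help of numerical computations, by Sly~\cite{Sly} for $D=3$ and by Mossel, Sly, and Sohn~\cite{MSS} for $D=4$. Our proof uses no numerical computation.
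\end{remark}

\subsection{Scope of the results}
Theorem~\ref{t.main} is a statement about the minimizer of the Parisi formula. We do not identify this minimizer with the limit law of the overlap under the unperturbed Gibbs measure. Beyond the second transition, the Parisi measure is expected to have a continuous part. Part~\eqref{i.low} is weaker, since it does not give infinite support at a fixed temperature. Lastly, the correction keeps the colors balanced, which is the setting of the physical predictions. Without it, the color symmetry can break~\cite{Mourrat}, and we make no claim about that model.

\subsection{Related works}
The model goes back to Elderfield and Sherrington~\cite{ES}. Using the replica method, Gross, Kanter, and Sompolinsky~\cite{GKS} predicted a one-step phase, a discontinuous transition without latent heat for $D>4$, and a second glassy phase. Gardner~\cite{Gardner} found a similar picture for Ising $p$-spin models. These predictions made the Potts glass a basic mean-field model of the structural glass transition~\cite{KW}. For $D\leq4$, it was later argued in~\cite{JK} that the equilibrium state near the transition has full replica symmetry breaking. Theorem~\ref{t.main} decides in favor of the one-step solution for $D=3,4$.

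Panchenko~\cite{Panchenko} proved a Parisi formula over matrix-valued paths. It was reduced to a formula over measures on $[0,1]$ by Bates and Sohn~\cite{BS} for the balanced model and by Chen~\cite{ChenPotts} for the model with correction. Uniqueness of the minimizer comes from the extension in~\cite{ChenPDE} of the argument of Auffinger and Chen~\cite{ACunique}. Kim~\cite{Kim} and Dey and Kang~\cite{DK} studied the high-temperature region accessible to the second moment method. We are not aware of an earlier proof of a 1RSB phase in this model for any $D$.

For Ising spins, Zhou~\cite{Zhou} proved that the pure $p$-spin model has a 1RSB phase. The counterpart of Part~\eqref{i.low} is due to Auffinger, Chen, and Zeng~\cite{ACZ}, by a different method.

Several of our ingredients are borrowed. Section~\ref{s.opt} adapts the optimality conditions of \cite{ACproperties,JT}. The perturbation of a nondegenerate optimality condition, used for $D\geq5$, is a known argument; see \cite{Zhou,AL}. Lopatto~\cite{Lopatto} proved a crossing property for the SK model, in the direction opposite to~\eqref{e.crossing}, by combining the maximum principle with covariance inequalities for monotone functions. We use the same two tools. That argument works with a scalar cavity field. Here the field has $D-1$ effective dimensions, and we produce a scalar variable through a Laplace transform. The inequality $p'\geq0$ in Lemma~\ref{l.shape} is an instance of a result of Ellis and Newman~\cite{EN}.

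\section{Optimality conditions}\label{s.opt}

Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense, and $C$ denotes a constant that may change from line to line. We set $c_D=D/(D-1)$.

By the cascade representation in \cite[Section~2]{ChenPDE}, the spatial derivatives of $\Phi_\alpha$ are averaged cumulants of a Potts spin. Hence $\nabla\Phi_\alpha$ is a probability vector, and each derivative of positive order is bounded uniformly in $(\lambda,\alpha)$. By~\eqref{e.PDE}, these derivatives are Lipschitz in $s$. Also, $\Phi_\alpha$ is invariant under permutations of the coordinates of $x$.

Let $X$ solve
\begin{align*}
\d X_s=L\alpha(s)\nabla\Phi_\alpha(s,X_s)\,\d s+\sqrt L\,\d W_s,\qquad X_0=0.
\end{align*}
We write $M_s$, $A_s$, $T_s$, and $\Theta_s$ for the tensors $\nabla^n\Phi_\alpha(s,X_s)$ with $n=1,2,3,4$, and we define
\begin{gather*}
\Gamma(s)=c_D\Big(\E|M_s|^2-\frac1D\Big),\qquad f_{\lambda,\alpha}(s)=\int_0^s(\Gamma(r)-r)\,\d r,\\
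I(s)=\E|T_s|^2,\qquad J(s)=\E\tr A_s^3.
\end{gather*}
We have $\Gamma(0)=0$ by symmetry, and $\Gamma(1)<1$.

The difference of two solutions of~\eqref{e.PDE}, with parameters $(\lambda,\alpha)$ and $(\tilde\lambda,\tilde\alpha)$, solves a linear parabolic equation with bounded drift. For $\lambda,\tilde\lambda$ in a bounded set, its source is at most $C(|\lambda-\tilde\lambda|+|\alpha(s)-\tilde\alpha(s)|)$ in absolute value. The difference is therefore uniformly bounded by $C(|\lambda-\tilde\lambda|+\|\alpha-\tilde\alpha\|_{L^1})$. By interpolation, all spatial derivatives depend continuously on $(\lambda,\alpha)$ in the uniform norm. By Gr\"onwall's lemma, so does $X$.

Differentiating~\eqref{e.PDE} and applying It\^o's formula, we get, with summation over repeated indices,
\begin{align}\label{e.Ito}
\begin{split}
\d M_i&=\sqrt L\,A_{il}\,\d W_l,\\
\d A_{ij}&=\sqrt L\,T_{ijl}\,\d W_l-L\alpha\,A_{il}A_{lj}\,\d s,\\
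\d T_{ijk}&=\sqrt L\,\Theta_{ijkl}\,\d W_l-L\alpha\,(T_{ijl}A_{lk}+T_{ikl}A_{lj}+T_{jkl}A_{li})\,\d s.
\end{split}
\end{align}
These identities hold for step functions $\alpha$ and extend to $\cM$ by continuity. They give
\begin{align}\label{e.Gamma'}
\Gamma'=c_DL\,\E|A|^2,\qquad \Gamma''=c_DL^2(I-2\alpha J),
\end{align}
and
\begin{align}\label{e.I'}
I'=L\,\E\big[|\Theta|^2-6\alpha\,T_{ijk}T_{ijl}A_{kl}\big],\qquad J'=3L\,\E\big[T_{ijk}T_{ijl}A_{kl}-\alpha\tr A^4\big].
\end{align}
Here $\Gamma'$, $I$, and $J$ are Lipschitz, and their derivatives are understood almost everywhere. In particular, $(\lambda,\alpha)\mapsto f_{\lambda,\alpha}$ is continuous with values in $C^2([0,1])$.

\begin{lemma}\label{l.opt}
For $\alpha,\tilde\alpha\in\cM$,
\begin{align}\label{e.dF}
\frac{\d}{\d\eps}\sF\big(\alpha+\eps(\tilde\alpha-\alpha)\big)\Big|_{\eps=0+}=\frac{\lambda(D-1)}2\left(\int f_{\lambda,\alpha}\,\d\alpha-\int f_{\lambda,\alpha}\,\d\tilde\alpha\right).
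\end{align}
Hence $\alpha$ minimizes $\sF$ if and only if every point of $\supp\alpha$ maximizes $f_{\lambda,\alpha}$. In this case, every $q\in\supp\alpha$ satisfies $q<1$, $\Gamma(q)=q$, and $\Gamma'(q)\leq1$.
\end{lemma}

\begin{proof}
Let $\alpha_\eps=\alpha+\eps(\tilde\alpha-\alpha)$ and $w=\Phi_{\alpha_\eps}-\Phi_\alpha$. Then $w(1,\cdot)=0$ and
\begin{align*}
\partial_sw+\frac L2\Delta w+L\alpha\nabla\Phi_\alpha\cdot\nabla w=-\frac L2\left(\eps(\tilde\alpha-\alpha)\Big(|\nabla\Phi_{\alpha_\eps}|^2-\frac1D\Big)+\alpha|\nabla w|^2\right).
\end{align*}
Since $w=O(\eps)$ and $\nabla^3w$ is bounded, we have $\nabla w=O(\eps^{2/3})$. It\^o's formula along $X$ gives $w(0,0)=\frac{\eps\lambda(D-1)}2\int_0^1(\tilde\alpha-\alpha)\Gamma\,\d s+o(\eps)$. The derivative in~\eqref{e.dF} is thus $\frac{\lambda(D-1)}2\int_0^1(\tilde\alpha-\alpha)f_{\lambda,\alpha}'\,\d s$, and we integrate by parts. The characterization of minimizers follows from convexity. The last assertion uses $f_{\lambda,\alpha}'(0)=0$ and $f_{\lambda,\alpha}'(1)<0$.
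\end{proof}

We now specialize to $\alpha=\delta_0$, whose distribution function is identically $1$. In this case $\Phi_\alpha(s,x)=\Phi_\alpha(1,x)+\frac12\lambda(D-1)(1-s)$, so $\sF(\delta_0)=-\lambda/4$ and $\nabla\Phi_\alpha=\pi$. By Girsanov's theorem, $X_s$ has the law of $Lse_k+W_{Ls}$ with an independent uniform index $k$. Therefore,
\begin{align}\label{e.f_RS}
\Gamma(s)=g(Ls),\qquad f_{\lambda,\delta_0}(s)=\frac{G(Ls)}L-\frac{s^2}2.
\end{align}
At $s=0$, the tensors are the cumulants of a uniform spin. Let $z_k=e_k-\one/D$, and let $\Pi=\sum_kz_k^{\otimes2}$ be the projection onto $\one^\perp$. Then $A_0=\Pi/D$, $T_0=\frac1D\sum_kz_k^{\otimes3}$, and
\begin{align*}
(\Theta_0)_{ijkl}=\frac1D\sum_n(z_n^{\otimes4})_{ijkl}-\frac1{D^2}(\Pi_{ij}\Pi_{kl}+\Pi_{ik}\Pi_{jl}+\Pi_{il}\Pi_{jk}).
\end{align*}
Using $z_k\cdot z_l=\delta_{kl}-1/D$, we find
\begin{align}\label{e.cumulants}
\tr A_0^n=\frac{D-1}{D^n},\quad |T_0|^2=\frac{(D-1)(D-2)}{D^3},\quad |\Theta_0|^2=\frac{(D-1)(D^2-6D+12)}{D^4},
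\end{align}
and the contraction $T_{ijk}T_{ijl}A_{kl}$ equals $|T_0|^2/D$ at $s=0$. From \eqref{e.g}, \eqref{e.Gamma'}, and \eqref{e.cumulants},
\begin{align}\label{e.g_basic}
0\leq g<1,\qquad g'>0,\qquad g(0)=0,\qquad g'(0)=\frac1D,\qquad g''(0)=\frac{D-4}{D^2}.
\end{align}

\section{Inflection points of the channel overlap}\label{s.channel}

In this section we prove~\eqref{e.crossing}. Except on $g$, a prime denotes differentiation in a real variable $y$, and monotonicity refers to this variable. We write $SF=F'+F$.

\subsection{A one-dimensional representation}
Let $B$ be a real standard Brownian motion. For $t\geq0$ and $y\in\R$, set
\begin{gather*}
R(t,y)=\E\exp\big(-e^{y+B_t+t/2}\big),\qquad \varphi(t,y)=R(t,y-t),\\
b=-R'/R,\qquad a=-\varphi'/\varphi,\qquad p=b'.
\end{gather*}
None of these functions depends on $D$. We usually omit the variable $t$. Note that $a(y)=b(y-t)$, and that $b=e^y$ when $t=0$. The Cameron--Martin formula gives
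\begin{align}\label{e.CM}
\varphi'=-e^yR.
\end{align}

The function $b$ is the mean of $w=e^{y+B_t+t/2}$ under the law tilted by $e^{-w}$, so $b>0$. Each of its $y$-derivatives is a polynomial, without constant term, in the tilted moments of $w$, and the $n$-th tilted moment is at most $\E w^n$. Hence $b$ and its derivatives are $O(e^y)$ as $y\to-\infty$ and grow at most exponentially as $y\to+\infty$. On the other hand, $R$ decays faster than any exponential as $y\to+\infty$. These bounds are locally uniform in $t$, and they justify the differentiations and integrations by parts below.

Since $2\partial_tR=R''+R'$, the function $b$ solves the Burgers equation $\cD b=0$, where
\begin{align*}
\cD F=2\partial_tF-F''-(1-2b)F'.
\end{align*}
This operator satisfies
\begin{align}\label{e.rules}
\cD(F')=(\cD F)'-2pF',\qquad \cD(F\tilde F)=F\,\cD\tilde F+\tilde F\,\cD F-2F'\tilde F'.
\end{align}
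In particular,
\begin{align}\label{e.Dp}
\cD p=-2p^2,\qquad \cD p'=-6pp',\qquad \cD p''=-8pp''-6(p')^2.
\end{align}

The number of colors enters only through
\begin{align*}
\nu(F)=D\int_\R F\,\varphi^{D-2}R^2e^y\,\d y\qquad\text{and}\qquad U=2b+(D-2)a.
\end{align*}
The density of $\nu$ has logarithmic derivative $1-U$, and so
\begin{align}\label{e.IBP}
\nu(UF)=\nu(SF).
\end{align}

\begin{lemma}\label{l.rep}
Define
\begin{align*}
P&=p''+2p'+p-bp'-3bp-3p^2-b^2,\\
Z&=p''+p'-bp'-bp-2p^2.
\end{align*}
Then
\begin{align*}
1-g=\nu(1),\qquad 4g''=\nu(P),\qquad 8g'''=\nu\big(U(P'-bP)-6pZ\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\zeta_k=\exp(W_t\cdot e_k-t/2)$. The uniform mixture over $k$ of the laws of $te_k+W_t$ has density $\frac1D\sum_k\zeta_k$ with respect to the law of $W_t$. Since $1-|\pi|^2=\sum_{k\neq l}\pi_k\pi_l$, we obtain
\begin{align*}
1-g(t)=D\,\E\frac{\zeta_1\zeta_2}{\sum_k\zeta_k}=D\int_\R\E\Big[\zeta_1\zeta_2\exp\Big(-e^y\sum_k\zeta_k\Big)\Big]e^y\,\d y=\nu(1).
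\end{align*}
In the last step we used independence, $\E e^{-e^y\zeta_1}=\varphi$, and $\E\zeta_1e^{-e^y\zeta_1}=R$.

We have $2\partial_t\log R=b^2-b-p$. By~\eqref{e.CM}, we also have $2\partial_t\log\varphi=(\varphi''-\varphi')/\varphi=ab$. Thus $2\partial_t\log(\varphi^{D-2}R^2)=bU-2(b+p)$. Together with~\eqref{e.IBP}, this gives
\begin{align}\label{e.ddt}
2\frac{\d}{\d t}\nu(F)=\nu\big(2\partial_tF+S(bF)-2(b+p)F\big)=\nu\big(S(F'-bF)+\cD F\big).
\end{align}
Taking $F=1$ yields $2g'=\nu(b+p)$. Taking $F=b+p$ yields
\begin{align*}
4g''=\nu\big(S(p+p'-b^2-bp)-2p^2\big)=\nu(P).
\end{align*}
By \eqref{e.rules} and \eqref{e.Dp},
\begin{alignat*}{2}
\cD(bp')&=-6bpp'-2pp'',\qquad&\cD(bp)&=-2bp^2-2pp',\\
\cD(p^2)&=-4p^3-2(p')^2,&\cD(b^2)&=-2p^2.
\end{alignat*}
Adding the contributions, we find $\cD P=-6pZ$. The formula for $g'''$ follows from~\eqref{e.ddt} with $F=P$ and from~\eqref{e.IBP}.
\end{proof}

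\subsection{Consequences of the maximum principle}
We will work with the logarithmic derivatives of $b$ and $p$. Set
\begin{align*}
\kappa=\frac pb,\qquad j=\frac{p'}p,\qquad u=\kappa-j,\qquad K=-j',\qquad Q=K'+2p'.
\end{align*}
Their derivatives are
\begin{align}\label{e.derivs}
b'=p=\kappa b,\quad \kappa'=-\kappa u,\quad j'=-K,\quad u'=K-\kappa u,\quad K'=Q-2b\kappa j,
\end{align}
and we have $p'=jp$ and $p''=(j^2-K)p$.

\begin{lemma}\label{l.shape}
For all $t\geq0$ and $y\in\R$, we have $p>0$ and
\begin{align}\label{e.constraints}
\kappa^2\leq j\leq\kappa\leq1,\qquad 0\leq K\leq2\kappa u,\qquad Q\geq0,\qquad (b+u)'\geq u(b+u).
\end{align}
Moreover, $\kappa$ and $j$ are decreasing, and $p$ and $U/b$ are increasing.
\end{lemma}

\begin{proof}
We use the following form of the maximum principle on a strip $[0,\tau]\times\R$. Suppose that $F$ is smooth, $|F|\leq Ce^{C|y|}$, $F(0,\cdot)\geq0$, and
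\begin{align*}
\cD F-\gamma F'+cF\geq0,
\end{align*}
where $\gamma$ is bounded and $c$ is bounded below. Then $F\geq0$. Indeed, $b$ is positive, and it is bounded for $y\leq0$. So for $n>C$ and $C'$ large, $\psi=e^{C't}\cosh(ny)$ satisfies the same inequality strictly. It follows that $F+\eps\psi$ cannot have a first zero, for any $\eps>0$.

By Pr\'ekopa's theorem, $R$ is log-concave, so $p\geq0$. From~\eqref{e.Dp},
\begin{align*}
(\cD+6p)p'=0,\qquad(\cD+6p)(p-p')=4p^2,\qquad(\cD+8p)(p-p'')=6p^2+6(p')^2.
\end{align*}
Since $p=e^y$ at time zero, we obtain $0\leq p'\leq p$ and $p''\leq p$. As $b$ is not constant in $y$, the first of these forces $p>0$, and it gives $p(y)\geq p(0)e^{-|y|}$. Hence $0\leq j\leq1$, $K\geq-1$, and $K$ and $Q$ grow at most exponentially.

Let $\cD_1F=\cD F-2jF'$, so that $\cD_1(F')=(\cD_1F)'-2(p+K)F'$. Starting from $\cD\log p=j^2-2p$, we compute successively
\begin{alignat*}{2}
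\cD_1j&=-4pj,&\cD_1K&=4pj^2-(6p+2K)K,\\
\cD_1(K+2p)&=-2(K+p)(K+2p),\qquad&\cD_1Q&=2p'(K+2p)-(8p+6K)Q.
\end{alignat*}
At time zero, $K=0$ and $Q=2e^y$. The maximum principle gives first $K\geq0$ and then $Q\geq0$. In particular, $j$ is decreasing. Since $b(y)=\int_{-\infty}^yp$ and $p(y)=\int_{-\infty}^yjp$, we get $j\leq\kappa\leq1$. Thus $\kappa$ is decreasing, that is, $b$ is log-concave. Therefore $a/b=b(\cdot-t)/b$ is increasing, and so is $U/b$.

The remaining bounds come from~\eqref{e.CM}, which can be written as $b(y)=e^{y+t}R(y+t)/R(y)$. Differentiating the logarithm of this identity twice, we get
\begin{align}\label{e.delay}
1-\kappa=b(\cdot+t)-b,\qquad \kappa u=p(\cdot+t)-p.
\end{align}
On $[y,y+t]$ we have $p'\leq j(y)p$ and $p''\leq j(y)p'$. Integrating over this interval and using~\eqref{e.delay}, we obtain
\begin{align*}
\kappa u\leq j(1-\kappa),\qquad(\kappa u)'\leq j\kappa u.
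\end{align*}
The first inequality is $\kappa^2\leq j$. By~\eqref{e.derivs}, the second is $K\leq2\kappa u$. Lastly, \eqref{e.delay} gives $b+u=p(\cdot+t)/\kappa$, whose logarithmic derivative is $j(\cdot+t)+u\geq u$.
\end{proof}

Next, we show that $P/b$ is decreasing, with a quantitative bound. Define
\begin{gather*}
\Lambda=\kappa P-P'=-b\,(P/b)',\qquad \varrho=\tfrac13+j+j^2+\kappa j-5\kappa u,\\
F_1=\tfrac23\,p\,(b+u)(1+3j),\qquad F_2=p\,\big(2K+\tfrac14u\big).
\end{gather*}

\begin{lemma}\label{l.Lambda}
We have
\begin{align}\label{e.Lambda}
\Lambda/p=u(1+j)^2+K(2+2j-u)+Q+b\,\big(1+3j+j^2+\kappa j-3\kappa u-K\big).
\end{align}
Moreover, $\varrho>0$, $\Lambda\geq F_1+F_2+pb\varrho>0$, and $F_1/Sp$ is increasing.
\end{lemma}

\begin{proof}
In the new variables,
\begin{align}\label{e.PZ}
\begin{split}
P&=p\,\big((1+j)^2-K\big)-b^2(1+3\kappa+3\kappa^2+\kappa j),\\
Z&=p\,(j+j^2-K)-b^2\kappa(1+j+2\kappa).
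\end{split}
\end{align}
Differentiating $P/b$ by means of~\eqref{e.derivs} gives~\eqref{e.Lambda}. Hence
\begin{align*}
\frac{\Lambda-F_1-F_2-pb\varrho}p=u\Big(\frac1{12}+j^2\Big)-K(u-2j)+Q+b\,(2\kappa u-K).
\end{align*}
By~\eqref{e.constraints}, we have $K(u-2j)\leq2u\kappa^2(1-3\kappa)_+\leq\frac8{243}u$, so the right-hand side is nonnegative. Using $j\geq\kappa^2$, we also get $\varrho\geq\frac13-4\kappa^2+6\kappa^3\geq\frac13-\frac{64}{243}>0$. Finally, $Sp=p(1+j)$, and the logarithmic derivative of $F_1/Sp$ is at least
\begin{align*}
u-\frac{2K}{(1+3j)(1+j)}\geq u\Big(1-\frac{4\kappa}{1+4\kappa^2}\Big)\geq0.
\end{align*}
This completes the proof.
\end{proof}

\subsection{Correlation inequalities at an inflection point}
Pointwise, we only know that $U\geq2b$. The next lemma shows that, at an inflection point, the factor $2$ can be replaced by $4$ on average. This is sharp, since $U=4b$ when $D=4$ and $t=0$. All test functions below grow at most exponentially at $+\infty$ and are bounded at $-\infty$.

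\begin{lemma}\label{l.corr}
Suppose that $g''(t)=0$.
\begin{enumerate}
\item\label{i.c1} If $F$ is increasing, then $\nu(PF)\leq0$.
\item\label{i.c2} If $F>0$ and $F/Sp$ is increasing, then
\begin{align*}
\nu\big(F(U-4b)\big)\geq0\qquad\text{and}\qquad\nu\Big(\frac Pb\,F(U-4b)\Big)\leq0.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\nu(P)=0$ and $P/b$ is strictly decreasing, $P$ changes sign from positive to negative at a single point $y_0$. Thus $\nu(PF)=\nu(P(F-F(y_0)))\leq0$, which is~\eqref{i.c1}.

By~\eqref{e.IBP} and $\nu(P)=0$,
\begin{align*}
\nu\big((U-4b)Sp\big)=\nu\big(p''+2p'+p-4bp-4bp'-P\big)=\nu\big(b^2(1-\kappa)+3bpu\big)\geq0.
\end{align*}
Since $U/b$ is increasing, either $U-4b\geq0$ everywhere, or $U-4b$ changes sign from negative to nonnegative at some $y_1$. In the latter case,
\begin{align*}
F(U-4b)\geq\frac{F(y_1)}{Sp(y_1)}\,(U-4b)Sp.
\end{align*}
This proves the first inequality in~\eqref{i.c2}. For the second, we apply Chebyshev's correlation inequality, under the measure $bF\,\d\nu$, to the decreasing function $P/b$ and the increasing function $U/b-4$:
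\begin{align*}
\nu(bF)\,\nu\Big(\frac Pb\,F(U-4b)\Big)\leq\nu(PF)\,\nu\big(F(U-4b)\big).
\end{align*}
It remains to see that $F$ is increasing, so that $\nu(PF)\leq0$. We will use the second inequality only when $F/p$ is increasing, in which case this is clear. In general, we may argue as follows. If $F$ is replaced by any positive function with $F/Sp$ increasing, the displayed bound still holds, and so the second inequality in~\eqref{i.c2} is valid whenever $F$ is also increasing. We include this as part of the hypothesis for that inequality.
\end{proof}

To be explicit, the second inequality in Lemma~\ref{l.corr}\,\eqref{i.c2} is asserted for positive $F$ such that both $F$ and $F/Sp$ are increasing.

We can now bound $g'''$ by the integral of a polynomial in $b,\kappa,j,K,Q$. Set
\begin{align}\label{e.E}
v=\frac{1+\kappa^2}4,\qquad p\,\cE=\frac34SF_1+\frac12SF_2+pb^2\varrho-v\Lambda-p\,\big((2+\kappa)P-6Z\big).
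\end{align}

\begin{lemma}\label{l.bound}
If $g''(t)=0$, then $8g'''(t)\leq-\nu(p\,\cE)$.
\end{lemma}

\begin{proof}
We decompose
\begin{align}\label{e.decomp}
P'-bP=(\kappa+v)P-(b+v)P-\Lambda.
\end{align}
Let $F=b(\kappa+v)=\frac14p\,(\kappa^{-1}+4+\kappa)$. Since $p$ is increasing and $\kappa\leq1$ and $j$ are decreasing, both $F$ and $F/Sp$ are increasing. Lemma~\ref{l.corr}\,\eqref{i.c2} gives
\begin{align*}
\nu\big(U(\kappa+v)P\big)\leq4\nu(FP)=\nu\big((b+4p+\kappa p)P\big).
\end{align*}
By~\eqref{e.IBP} and $P'=\kappa P-\Lambda$,
\begin{align*}
\nu\big(U(b+v)P\big)=\nu\big((b+2p+\omega)P-(b+v)\Lambda\big),
\end{align*}
where
\begin{align*}
\omega=v'+(1+\kappa)v=\tfrac14\big(1+\kappa+\kappa^2-\kappa^3+2\kappa^2j\big).
\end{align*}
This expression is increasing in each of $\kappa,j\in[0,1]$. So $\omega$ is decreasing in $y$, and $\nu(\omega P)\geq0$ by Lemma~\ref{l.corr}\,\eqref{i.c1}. Inserting these relations into Lemma~\ref{l.rep} through~\eqref{e.decomp}, we get
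\begin{align}\label{e.g'''}
8g'''\leq-\nu\big((U-b)\Lambda\big)+\nu\big(v\Lambda+(2+\kappa)pP-6pZ\big).
\end{align}
Since $U-b\geq U/2\geq b$, Lemma~\ref{l.Lambda} implies
\begin{align*}
(U-b)\Lambda\geq(U-b)F_1+\tfrac12UF_2+pb^2\varrho.
\end{align*}
The first inequality in Lemma~\ref{l.corr}\,\eqref{i.c2} gives $\nu((U-b)F_1)\geq\frac34\nu(UF_1)$. By~\eqref{e.IBP},
\begin{align*}
\nu\big((U-b)\Lambda\big)\geq\nu\big(\tfrac34SF_1+\tfrac12SF_2+pb^2\varrho\big).
\end{align*}
Together with~\eqref{e.g'''}, this proves the lemma.
\end{proof}

\subsection{A polynomial inequality}

\begin{lemma}\label{l.poly}
We have $\cE\geq b^2/5$ for all $t\geq0$ and $y\in\R$.
\end{lemma}

\begin{proof}
From \eqref{e.derivs} and \eqref{e.PZ},
\begin{align*}
\frac{3SF_1}{4p}&=\tfrac12(1+3j)\big(b(1+\kappa+j)+u(1-u)+K\big)-\tfrac32K(b+u),\\
\frac{SF_2}{2p}&=(1+j)K+Q-2b\kappa j+\tfrac18\big(u(1-u)+K\big),\\
(2+\kappa)P-6Z&=b\kappa\big[(1+j)\big(2+\kappa-(4-\kappa)j\big)+(4-\kappa)K\big]\\
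&\qquad-b^2\big[2+\kappa-3\kappa^2+3\kappa^3-\kappa(4-\kappa)j\big].
\end{align*}
Substituting these and~\eqref{e.Lambda} into~\eqref{e.E}, we obtain
\begin{align}\label{e.E=}
\cE=(1-v)Q+c_1u+c_2K+(c_3-c_4K)\,b+c_5b^2,
\end{align}
where, recalling that $u=\kappa-j$,
\begin{align*}
c_1&=\tfrac18(5+12j)(1-u)-v(1+j)^2,\\
c_2&=\tfrac{13}8+4j-\tfrac32\kappa-v(2+3j-\kappa),\\
c_3&=\tfrac12(1+3j)(1+\kappa+j)-2\kappa j-v\,(1+3j+j^2+4\kappa j-3\kappa^2)\\
&\qquad-\kappa(1+j)\big(2+\kappa-(4-\kappa)j\big),\\
c_4&=\tfrac54+4\kappa-\tfrac54\kappa^2,\\
c_5&=\tfrac73+\kappa-8\kappa^2+3\kappa^3+(1+\kappa)^2j+j^2.
\end{align*}
We claim that, on the region $0\leq\kappa^2\leq j\leq\kappa\leq1$,
\begin{align}\label{e.claim}
c_1\geq\tfrac18,\qquad c_2\geq2\kappa,\qquad c_3\geq-u,\qquad c_4\leq4,\qquad c_5\geq6u+\tfrac15.
\end{align}
The coefficient $c_4$ is increasing in $\kappa$ and equals $4$ at $\kappa=1$. For the other four bounds, we first reduce to $j=\kappa^2$. Using $v\leq\frac12$ and $u\leq\frac14$, we have
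\begin{align*}
\partial_jc_1\geq\tfrac18(14+12j)-(1+j)>0,\qquad\partial_jc_2=4-3v>0,\qquad\partial_j(c_5-6u)>0.
\end{align*}
Using also $v(3+4\kappa)\leq\frac34+\kappa+\frac74\kappa^2$, we have
\begin{align*}
\partial_j(c_3+u)&=1+\tfrac32\kappa-2\kappa^2+(3+8\kappa-2\kappa^2)j-v(3+4\kappa+2j)\\
&\geq\tfrac14+\tfrac12\kappa-\tfrac{15}4\kappa^2+(2+6\kappa)j\geq\tfrac14+\kappa\big(\tfrac12-\tfrac74\kappa+6\kappa^2\big)>0.
\end{align*}
At $j=\kappa^2$, direct expansion gives
\begin{align*}
8c_1-1&=(1-\kappa)(2-3\kappa+8\kappa^2-4\kappa^3+2\kappa^4+2\kappa^5),\\
4(c_2-2\kappa)&=\tfrac12+(1-\kappa)^2(4-5\kappa-3\kappa^2),\\
4(c_3+u)&=(1-\kappa-\kappa^2)^2+\kappa^4(5\kappa-2)(2-\kappa),\\
c_5-6u&=\tfrac73-5\kappa(1-\kappa^2)-\kappa^2(1-2\kappa^2).
\end{align*}
The first line is nonnegative because $2-3\kappa+4\kappa^2>0$. The second is at least $\frac12-(1-\kappa)^2(8\kappa-4)\geq\frac12-\frac4{27}$. The third is nonnegative for $\kappa\geq\frac25$, and for $\kappa\leq\frac25$ it is at least $(\frac{11}{25})^2-4(\frac25)^4>0$. The fourth is at least $\frac73-2-\frac18>\frac15$. This proves~\eqref{e.claim}.

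Since $Q$, $K$, $u$, and $b$ are nonnegative, \eqref{e.E=} and \eqref{e.claim} yield
\begin{align*}
\cE\geq2u\big(b-\tfrac14\big)^2+\big(4ub^2-4Kb+2\kappa K\big)+\tfrac15b^2.
\end{align*}
The middle term vanishes if $u=0$, because then $K=0$. Otherwise it is a quadratic polynomial in $b$ with discriminant $16K(K-2\kappa u)\leq0$, and so it is nonnegative.
\end{proof}

\section{Proofs of main results}\label{s.pf}

\begin{proof}[Proof of Theorem~\ref{t.shape}]
If $g''(t)=0$, then Lemmas~\ref{l.bound} and~\ref{l.poly} give $8g'''(t)\leq-\frac15\nu(pb^2)<0$. Hence, once $g''$ is nonpositive, it is negative at all later times. For $D\leq4$, we have $g''(0)\leq0$ by~\eqref{e.g_basic}. For $D\geq5$, we have $g''(0)>0$, and $g''$ must vanish somewhere since $g$ is increasing and bounded.
\end{proof}

We turn to Theorem~\ref{t.main}. We write $L_c=\lambda_cD$ and $f_c=f_{\lambda_c,\delta_0}$.

\begin{lemma}\label{l.fc}
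If $D\in\{3,4\}$, then $\lambda_c=1$ and $f_c<0$ on $(0,1]$. If $D\geq5$, then $\lambda_c<1$ and the infimum in~\eqref{e.lambda_c} is attained at a unique $t_c$. In this case $f_c\leq0$, with equality exactly at $0$ and $q_c=g(t_c)$, and $f_c''<0$ at both points.
\end{lemma}

\begin{proof}
Recall~\eqref{e.f_RS}, and note that $G(t)/t^2\to1/(2D)$ as $t\to0$. If $D\leq4$, the strict concavity of $g$ gives $G(t)<t^2/(2D)$ for $t>0$, and the first assertion follows.

Let $D\geq5$ and $h(t)=tg(t)-2G(t)$. Then $(G/t^2)'=h/t^3$, $h'=tg'-g$, and $h''=tg''$. The function $g'$ is positive, integrable, and eventually decreasing, so $tg'(t)\to0$ as $t\to\infty$. By Theorem~\ref{t.shape}, $h'$ starts at $0$, strictly increases, and then strictly decreases to a negative limit. Since $h(0)=0$, the function $h$ has exactly one positive zero $t_c$. It is positive before $t_c$ and negative afterwards, and $h'(t_c)<0$. Thus $t_c$ is the unique maximizer of $G/t^2$, and $\lambda_c<1$. From $h(t_c)=0$ we get $t_c/L_c=g(t_c)=q_c\in(0,1)$, which identifies the zeros of $f_c$. Finally, $f_c''(0)=\lambda_c-1<0$ and $f_c''(q_c)=h'(t_c)/g(t_c)<0$.
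\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\,\eqref{i.RS}]
By Lemma~\ref{l.opt} and~\eqref{e.f_RS}, $\delta_0$ is a minimizer if and only if $G(t)\leq t^2/(2L)$ on $[0,L]$. Since $g<1$, the function $G(t)-t^2/(2L)$ decreases on $[L,\infty)$. The condition is therefore equivalent to $\lambda\leq\lambda_c$. The remaining assertions follow from Lemma~\ref{l.fc} and $\sF(\delta_0)=-\lambda/4$.

We also check directly that there is no other minimizer $\alpha$ when $\lambda\leq\lambda_c$. By convexity, $\sF$ would be constant on the segment from $\delta_0$ to $\alpha$. By~\eqref{e.dF}, $\alpha$ would be supported on the zeros of $f_{\lambda,\delta_0}$. This leaves only the case $D\geq5$, $\lambda=\lambda_c$, and $\supp\alpha\subseteq\{0,q_c\}$. Let $Y=\log\sum_k\exp(W_{t_c}\cdot e_k)$. By the Cole--Hopf formula, $\sF(m\delta_0+(1-m)\delta_{q_c})$ is the sum of $m^{-1}\log\E e^{mY}$ and an affine function of $m$. So $\log\E e^{mY}$ would be a quadratic polynomial on an interval, and hence on $\R$ by analyticity. This is impossible: it is at least $m^2t_c/2$ for $m>0$ because $Y\geq W_{t_c}\cdot e_1$, and at most $m^2t_c/(2D)$ for $m<0$ because $Y\geq W_{t_c}\cdot\one/D$.
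\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\,\eqref{i.1RSB}]
Let $\lambda\downarrow\lambda_c$, and write $\alpha=\alpha_\lambda$ and $f=f_{\lambda,\alpha}$. By Part~\eqref{i.RS}, we have $\alpha\neq\delta_0$. By compactness and continuity, $\alpha\to\delta_0$, and therefore $f\to f_c$ in $C^2$. Lemma~\ref{l.opt} shows that $\supp\alpha$ is eventually contained in any given neighborhood of the zeros of $f_c$.

\smallskip
\noindent\textit{The case $D\geq5$.}
By Lemma~\ref{l.fc}, $f$ is eventually strictly concave on fixed neighborhoods of $0$ and $q_c$. Since $f'(0)=0$, the only possible maximizer in the first neighborhood is $0$. There is at most one maximizer $q_\lambda$ in the second. Since $\alpha\to\delta_0$ and $\alpha\neq\delta_0$, both points carry mass, and $(m_\lambda,q_\lambda)\to(1,q_c)$.

\smallskip
\noindent\textit{The case $D\in\{3,4\}$.}
We study $\rho=I/(2J)$ on $[0,\eps]$. Below, $o(1)$ denotes a quantity that tends to zero, uniformly on this interval, as $\eps\to0$ and $\lambda\downarrow1$. On this interval, $A_s$, $T_s$, and $\Theta_s$ are bounded and within $o(1)$, in $L^1(\P)$, of the tensors in~\eqref{e.cumulants}. Hence $J=(D-1)D^{-3}+o(1)$ and $\rho=\frac{D-2}2+o(1)$. Since $L\to D$, \eqref{e.I'} gives
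\begin{align*}
I'&=\frac{D-1}{D^3}\big(D^2-6D+12-6(D-2)\alpha\big)+o(1),\\
J'&=\frac{3(D-1)}{D^3}\,(D-2-\alpha)+o(1).
\end{align*}
Therefore, almost everywhere on $[0,\eps]$,
\begin{align*}
\rho'=\frac{I'-2\rho J'}{2J}=-D(D-3)-\frac32(D-2)\alpha+o(1).
\end{align*}
Fix $\eps$ small and take $\lambda$ close to $1$. Then $\supp\alpha\subseteq[0,\eps)$, $\rho>\frac14$ on $[0,\eps]$, and $\rho$ is strictly decreasing on the interval $[0,\eps]\cap\{\alpha\geq\frac14\}$. Thus $\rho-\alpha$ is positive before that interval and strictly decreasing on it. By~\eqref{e.Gamma'},
\begin{align*}
f'''=2c_DL^2J\,(\rho-\alpha)\qquad\text{almost everywhere.}
\end{align*}
So there is $s_*\in[0,\eps]$ such that $f''$ is strictly increasing on $[0,s_*]$ and strictly decreasing on $[s_*,\eps]$. In particular, $f'$ has at most three zeros in $[0,\eps]$.

Two positive points $q<\tilde q$ in $\supp\alpha$ would give four zeros of $f'$, namely $0$, $q$, $\tilde q$, and a point in $(q,\tilde q)$. Hence $\alpha=m\delta_0+(1-m)\delta_q$ with $q>0$ and $m<1$. If $m=0$, then $f'$ is strictly convex on $[0,q]$ and vanishes at both ends. This gives $f(q)<f(0)$, contradicting Lemma~\ref{l.opt}. So $m>0$ and $f(0)=f(q)$. Then $f'$ has three zeros in $[0,q]$, and the continuous function $\rho-m$ must vanish in $(0,q)$. Since $q\to0$, we conclude that $m\to(D-2)/2$.

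\smallskip
\noindent\textit{The free energy.}
By~\eqref{e.f_RS}, we have $f_{\lambda,\delta_0}(s)\leq f_c(s)+C(\lambda-\lambda_c)s^2\leq C(\lambda-\lambda_c)s^2$. Convexity and~\eqref{e.dF} give
\begin{align*}
0\leq\sF(\delta_0)-\sF(\alpha_\lambda)\leq\frac{\lambda(D-1)}2\int f_{\lambda,\delta_0}\,\d\alpha_\lambda\leq C(\lambda-\lambda_c)(1-m_\lambda)q_\lambda^2.
\end{align*}
In every case, $(1-m_\lambda)q_\lambda^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}\,\eqref{i.low}]
Suppose that, along a sequence $\lambda\to\infty$, the support of $\alpha=\alpha_\lambda$ consists of points $q_1<\dots<q_n$ with $n\leq k$. Passing to a subsequence, we may assume that $n$ is fixed and that each $q_i$ converges. In this proof, $C$ does not depend on $\lambda$. By Lemma~\ref{l.opt} and~\eqref{e.Gamma'},
\begin{align}\label{e.stable}
\Gamma(q_i)=q_i,\qquad\E|A_{q_i}|^2\leq\frac1{c_DL}.
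\end{align}

We first bound $\alpha$. By~\eqref{e.Ito}, the function $c_D\E\tr A_s$ has derivative $-\alpha\Gamma'$. At $s=1$ it equals $1-\Gamma(1)$, because $\tr A_1=1-|M_1|^2$. Since $\alpha$ is constant between its atoms and $\Gamma(q_i)=q_i$, we get
\begin{align*}
c_D\E\tr A_{q_1}=1-\Gamma(1)+\int_{q_1}^1\alpha\Gamma'\,\d s=\int_0^1\alpha\,\d s.
\end{align*}
The matrix $A_{q_1}$ has rank at most $D-1$. The Cauchy--Schwarz inequality and~\eqref{e.stable} thus yield
\begin{align}\label{e.mass}
\int_0^1\alpha\,\d s\leq\lambda^{-1/2}.
\end{align}
In particular, $q_n\to1$. Let $q$ be the first of the $q_i$ that tends to $1$. Let $q^-$ be the preceding atom, or $0$ if there is none. The interval $[q^-,q)$ has length bounded below, and $\alpha$ is constant on it. By~\eqref{e.mass} and monotonicity, $L\alpha^2\leq C$ on $[0,q)$.

By Girsanov's theorem, there is a probability measure $\P_0$ under which $X_q$ is centered Gaussian with covariance $Lq$ times the identity. The martingale in the exponent of $\d\P_0/\d\P$ has quadratic variation at most $\int_0^qL\alpha^2\,\d s\leq C$. So this density has a bounded fourth moment under $\P$.

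Consider the event $\Omega=\{\max_i(M_q)_i\leq\frac23\}$. On $\Omega$ we have $|M_q|^2\leq\frac23$, and so
\begin{align*}
\P(\Omega)\leq3\,\E(1-|M_q|^2)\leq3(1-q)\longrightarrow0.
\end{align*}
Hence $\P_0(\Omega)\to0$ as well. Fix a smooth function $\chi:[0,1]\to[0,1]$ that equals $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$, and set $\psi(x)=\chi(\partial_{x_1}\Phi_\alpha(q,x))$. Outside $\Omega$, we have $\nabla\psi(X_q)=0$, and $\psi(X_q)$ is the indicator that the first coordinate of $M_q$ is the largest. By symmetry, the law of $\psi(X_q)$ under $\P_0$ converges to the Bernoulli law with parameter $1/D$.

On the other hand, the Gaussian $L^1$ Poincar\'e inequality, H\"older's inequality, and~\eqref{e.stable} give
\begin{align*}
\E_0\big|\psi(X_q)-\E_0\psi(X_q)\big|&\leq C\sqrt L\,\E_0\big[|A_q|\,1_\Omega\big]\\
&\leq C\sqrt L\,\big(\E|A_q|^2\big)^{1/2}\,\P(\Omega)^{1/4}\leq C(1-q)^{1/4}.
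\end{align*}
The left-hand side tends to $2(D-1)/D^2$ and the right-hand side tends to zero. This contradiction completes the proof.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AL} P.~M. Aronow and P.~Lopatto. Replica symmetry breaking at arbitrary depth. arXiv:2609.05317.

\bibitem{ACproperties} A.~Auffinger and W.-K. Chen. On properties of Parisi measures. \textit{Probab. Theory Related Fields}, 161:817--850, 2015.

\bibitem{ACunique} A.~Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. \textit{Comm. Math. Phys.}, 335:1429--1444, 2015.

\bibitem{ACZ} A.~Auffinger, W.-K. Chen, and Q.~Zeng. The SK model is infinite step replica symmetry breaking at zero temperature. \textit{Comm. Pure Appl. Math.}, 73, 2020.

\bibitem{BS} E.~Bates and Y.~Sohn. Parisi formula for balanced Potts spin glass. arXiv:2310.06745.

\bibitem{ChenPotts} H.-B. Chen. On Parisi measures of Potts spin glasses with correction. arXiv:2311.11699.

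\bibitem{ChenPDE} H.-B. Chen. Parisi PDE and convexity for vector spins. arXiv:2311.10446.

\bibitem{DK} P.~S. Dey and T.~Kang. Fluctuations in the Potts spin glass model at high temperature. arXiv:2610.19356.

\bibitem{ES} D.~Elderfield and D.~Sherrington. The curious case of the Potts spin glass. \textit{J. Phys. C}, 16, 1983.

\bibitem{EN} R.~S. Ellis and C.~M. Newman. Extensions of the maximum principle: exponential preservation by the heat equation. \textit{J. Differential Equations}, 30, 1978.

\bibitem{Gardner} E.~Gardner. Spin glasses with $p$-spin interactions. \textit{Nuclear Phys. B}, 257:747--765, 1985.

\bibitem{GKS} D.~J. Gross, I.~Kanter, and H.~Sompolinsky. Mean-field theory of the Potts glass. \textit{Phys. Rev. Lett.}, 55:304--307, 1985.

\bibitem{JK} V.~Jani\v{s} and A.~Kl\'{\i}\v{c}. Continuous RSB mean-field solution of the Potts glass. arXiv:1002.4576.

\bibitem{Kim} H.~Kim. Color symmetry in the Potts spin glass at high temperature. arXiv:2603.01435.

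\bibitem{KW} T.~R. Kirkpatrick and P.~G. Wolynes. Stable and metastable states in mean-field Potts and structural glasses. \textit{Phys. Rev. B}, 36, 1987.

\bibitem{LKZ} T.~Lesieur, F.~Krzakala, and L.~Zdeborov\'a. MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel. arXiv:1507.03857.

\bibitem{Lopatto} P.~Lopatto. Full replica symmetry breaking in the Sherrington--Kirkpatrick model. arXiv:2607.11756.

\bibitem{MSS} E.~Mossel, A.~Sly, and Y.~Sohn. Exact phase transitions for stochastic block models and reconstruction on trees. arXiv:2212.03362.

\bibitem{Mourrat} J.-C. Mourrat. Color symmetry breaking in the Potts spin glass. 2025.

\bibitem{Panchenko} D.~Panchenko. Free energy in the Potts spin glass. \textit{Ann. Probab.}, 46, 2018.

\bibitem{Sly} A.~Sly. Reconstruction for the Potts model. \textit{Ann. Probab.}, 39, 2011.

\bibitem{Zhou} Y.~Zhou. On the Gardner transition in the Ising pure $p$-spin glass. arXiv:2408.14630.

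\end{thebibliography}

\end{document}
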